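\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\quarter}{\lfloor n^2/4\rfloor}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{On a conjecture of Erd\H{o}s for clique decompositions of large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $\rho(G)$ be the minimum of $\sum_K(|K|-1)$ over all partitions of the edge set of $G$ into cliques $K$. Erd\H{o}s conjectured that $\rho(G)\le\quarter$ for every graph $G$ on $n$ vertices. Gy\H{o}ri and Keszegh confirmed this for $K_4$-free graphs, and Balogh, He, Krueger, Nguyen and Wigal obtained the bound $(1/4+o(1))n^2$ for all graphs.

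In this paper, we prove the conjecture for all sufficiently large $n$, using only cliques of bounded order. We also find all extremal graphs: equality holds if and only if $G$ is the join of an independent set of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ with an arbitrary graph on the remaining vertices.

The proof adapts a reduction of Ning, Wang and Xue, which splits an exact problem into an approximate problem and a problem about adding one vertex. A stability theorem for fractional decompositions provides a structured core containing almost all vertices. An extension theorem then restores the other vertices, each at an exactly controlled cost.
\end{abstract}

\section{Introduction}

A \emph{clique} of a graph $G$ is a complete subgraph with at least two vertices. A \emph{clique decomposition} of $G$ is a family of cliques in which every edge of $G$ appears exactly once. A classical question asks how economical such a decomposition can be made. A triangle-free graph can only be decomposed into single edges, so the balanced complete bipartite graph on $n$ vertices needs $\quarter$ cliques. Erd\H{o}s, Goodman and P\'osa showed that no graph needs more.

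\begin{theorem}[\cite{EGP}]\label{thm:EGP}
Every graph on $n$ vertices has a clique decomposition with at most $\quarter$ members.
\end{theorem}

Katona and Tarj\'an conjectured that the same graph is extremal when each clique is charged its number of vertices. This was proved independently by Gy\H{o}ri and Kostochka, by Chung, and by Kahn.

\begin{theorem}[\cite{Chung,GKo,Kahn81}]\label{thm:KT}
Every graph on $n$ vertices has a clique decomposition $\mathcal D$ with $\sum_{K\in\mathcal D}|K|\le 2\quarter$.
\end{theorem}

Erd\H{o}s proposed to charge $|K|-1$ instead (see \cite{BHKNW,GKe,Tuza}). We call $|K|-1$ the \emph{cost} of the clique $K$, and define
\[
\rho(G):=\min\Big\{\sum_{K\in\mathcal D}(|K|-1)\colon \mathcal D\text{ is a clique decomposition of }G\Big\}.
\]
We write $\rho_L(G)$ for the same minimum taken over decompositions into cliques with at most $L$ vertices. Thus $\rho(G)\le\rho_L(G)$.

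\begin{conjecture}[Erd\H{o}s]\label{conj}
Every graph $G$ on $n$ vertices satisfies $\rho(G)\le\quarter$.
\end{conjecture}

Since $|K|\le 2(|K|-1)$, the conjecture strengthens both theorems above. Our main result proves it for large $n$ and identifies the cases of equality. Let $\cE_n$ be the family of $n$-vertex graphs that have an independent set $I$ with $|I|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ such that every vertex of $I$ is adjacent to every vertex outside $I$.

\begin{theorem}\label{thm:main}
There are absolute constants $L$ and $n_0$ such that every graph $G$ on $n\ge n_0$ vertices satisfies
\[
\rho(G)\le\rho_L(G)\le\quarter .
\]
If $G\in\cE_n$, then $\rho(G)=\quarter$. Otherwise $\rho_L(G)<\quarter$.
\end{theorem}

We make no attempt to compute $n_0$, which depends on a result proved with the regularity lemma. Conjecture~\ref{conj} for $n<n_0$ is not settled here.

\subsection{Related work}

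A clique $K$ costs $\binom{|K|-1}{2}$ less than its edges do separately. Hence Conjecture~\ref{conj} says that a graph with $\quarter+k$ edges contains edge-disjoint cliques with $\sum_K\binom{|K|-1}{2}\ge k$. Gy\H{o}ri \cite{Gyori} showed that triangles alone achieve this when $n$ is large and $k$ is at most a certain linear function of $n$, but that they do not in general. In a $K_4$-free graph there are no larger cliques, and this case was solved by Gy\H{o}ri and Keszegh.

\begin{theorem}[\cite{GKe}]\label{thm:GK}
Every $K_4$-free graph with $n$ vertices and $\quarter+k$ edges contains $k$ edge-disjoint triangles.
\end{theorem}

The closest earlier work is that of Balogh, He, Krueger, Nguyen and Wigal \cite{BHKNW}. They proved the fractional relaxation of Conjecture~\ref{conj} by Zykov symmetrization, and deduced the following bound. To our knowledge it is the best previous bound for general graphs.

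\begin{theorem}[\cite{BHKNW}]\label{thm:BHKNW}
Every graph $G$ on $n$ vertices satisfies $\rho(G)\le(1/4+o(1))n^2$.
\end{theorem}

The passage from an asymptotic bound to an exact one through stability has been carried out for other decomposition problems. Kr\'al', Lidick\'y, Martins and Pehova \cite{KLMP} proved an asymptotic version of Theorem~\ref{thm:KT} in which only edges and triangles are allowed, and Blumenthal, Lidick\'y, Pehova, Pfender, Pikhurko and Volec \cite{BLPPPV} made it exact for large $n$. For decompositions into single edges and copies of a fixed graph, see Pikhurko and Sousa \cite{PS} and \"Ozkahya and Person \cite{OP}.

\subsection{Reduction of Theorem \ref{thm:main}}

We distinguish two cases, according to whether $G$ resembles a member of $\cE_n$. Call an $n$-vertex graph $G$ \emph{$\xi$-extremal} if there is a partition $V(G)=V_1\cup V_2$ with
\[
e(V_1,V_2)\ge(1/4-\xi)n^2\qquad\text{and}\qquad e(V_1)\le\xi n^2 .
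\]
Nothing is assumed about the edges inside $V_2$. The first case is covered by a stability version of Theorem~\ref{thm:BHKNW}.

\begin{theorem}\label{thm:stab}
For every $\xi>0$ there are $\varepsilon>0$ and $L\ge4$ such that, for sufficiently large $n$, every $n$-vertex graph $G$ with $\rho_L(G)\ge(1/4-\varepsilon)n^2$ is $\xi$-extremal.
\end{theorem}

In the second case, cliques with at most four vertices are enough.

\begin{theorem}\label{thm:near}
There is $\xi>0$ such that, for sufficiently large $n$, every $\xi$-extremal graph $G$ on $n$ vertices satisfies $\rho_4(G)\le\quarter$. The inequality is strict unless $G\in\cE_n$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, take $\xi$ from Theorem~\ref{thm:near}, and then $\varepsilon$ and $L$ from Theorem~\ref{thm:stab}. For large $n$, either $\rho_L(G)<(1/4-\varepsilon)n^2<\quarter$, or $G$ is $\xi$-extremal and Theorem~\ref{thm:near} bounds $\rho_L(G)\le\rho_4(G)$. The lower bound for $G\in\cE_n$ is Proposition~\ref{prop:lower} below.

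\subsection{The extremal constructions}

\begin{proposition}\label{prop:lower}
If $G\in\cE_n$, then $\rho(G)\ge\quarter$.
\end{proposition}

\begin{proof}
Let $I$ be as in the definition of $\cE_n$. There are $\quarter$ edges between $I$ and $V(G)\setminus I$. A clique $K$ has at most one vertex in $I$, so it contains at most $|K|-1$ of these edges.
\end{proof}

The graph induced on $V(G)\setminus I$ is arbitrary, so the members of $\cE_n$ have between $\quarter$ and about $3n^2/8$ edges. Thus an exact proof cannot compare $G$ with one fixed extremal graph. It has to cover an arbitrary graph on half of the vertices at no extra cost.

\subsection{Reduction of the proof of Theorem \ref{thm:near}}

Our plan comes from the work of Ning, Wang and Xue \cite{NWX} on minimum degree conditions that force an $H$-free graph to be $r$-colorable. Building on the vertex-extendability of Liu, Mubayi and Reiher \cite{LMR}, they bound the threshold for $H$ by the maximum of two simpler thresholds. The first belongs to a homomorphic image of $H$; through the removal lemma, it yields the desired structure on almost all vertices. The second concerns a single vertex added to a graph that already has this structure, and it is applied repeatedly to restore what was discarded.

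We use the same division. The fractional problem replaces the homomorphic image, and the Haxell--R\"odl theorem replaces the removal lemma. The extension step now has to control the cost of each new vertex, and it has to leave enough edges unused for the later vertices. The structure that makes this possible is the following.

\begin{definition}[core]\label{def:core}
Let $0<\beta\le10^{-3}$ and let $G$ be a graph on $n$ vertices. A pair $(A_0,B_0)$ of disjoint vertex sets is a \emph{$\beta$-core} of $G$ if
\begin{itemize}
\item[\rm(C1)] $|A_0|,|B_0|\ge(1/2-\beta)n$;
\item[\rm(C2)] each vertex of $A_0$ has at most $\beta n$ non-neighbors in $B_0$, and each vertex of $B_0$ has at most $\beta n$ non-neighbors in $A_0$;
\item[\rm(C3)] $G[A_0]$ has maximum degree at most $\beta n$;
\item[\rm(C4)] $G[B_0]$ has a decomposition into edges and triangles in which each vertex lies in at most $(1/2-20\beta)n$ members.
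\end{itemize}
\end{definition}

The vertices outside a core are sorted by their degrees into its two sides. Below, $d(x,W)$ is the number of neighbors of $x$ in $W$.

\begin{definition}[extension]\label{def:ext}
A partition $(A,B,U,S)$ of $V(G)$, possibly with empty parts, \emph{extends} a $\beta$-core $(A_0,B_0)$ if $A_0\subseteq A$, $B_0\subseteq B$, and
\begin{itemize}
\item[\rm(E1)] $d(x,A_0)\le n/3$ and $d(x,B_0)\ge0.45n$ for all $x\in A\setminus A_0$;
\item[\rm(E2)] $d(x,B_0)\le n/3$ and $d(x,A_0)\ge0.45n$ for all $x\in B\setminus B_0$;
\item[\rm(E3)] $d(x,A_0),d(x,B_0)\ge0.3n$ for all $x\in U$;
\item[\rm(E4)] $d(x,A_0),d(x,B_0)\le(1/2-4\beta)n$ for all $x\in S$.
\end{itemize}
\end{definition}

Theorem~\ref{thm:near} will follow from the next result, which has no error term.

\begin{theorem}\label{thm:ext}
Fix $0<\beta\le10^{-3}$ and let $n$ be sufficiently large. If $G$ is an $n$-vertex graph and $(A,B,U,S)$ extends a $\beta$-core of $G$, then
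\[
\rho_4(G)\le e(A,B)+\sum_{u\in U}\max\{d(u,A),d(u,B)\}+(1/2-2\beta)n|S| .
\]
\end{theorem}

\subsection{Notation and organization of the paper}

We identify a clique with its vertex set. We write $e(W)$ for the number of edges inside $W$, and $e(W,W')$ for the number of edges between disjoint sets $W$ and $W'$. A subscript indicates the graph when necessary. We say that $W$ is \emph{complete to} $W'$ if $e(W,W')=|W||W'|$. For a real function $w$ on pairs of vertices, $w(W)$ is the sum of $w$ over the pairs inside $W$.

Section~\ref{sec:stab} contains the proof of Theorem~\ref{thm:stab}. In Section~\ref{sec:near} we derive Theorem~\ref{thm:near} from Theorem~\ref{thm:ext}, which is proved in Section~\ref{sec:ext}. Section~\ref{sec:tri} gives an application to edge-disjoint triangles, and Section~\ref{sec:concl} lists the questions that remain.

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

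\subsection{The fractional problem}

A \emph{fractional $L$-decomposition} of $G$ assigns a number $f(K)\ge0$ to each clique $K$ with at most $L$ vertices, so that $\sum_{K\supseteq e}f(K)=1$ for every edge $e$. Let $\rho_L^*(G)$ be the minimum of $\sum_Kf(K)(|K|-1)$ over all such $f$.

The idea of studying the fractional problem by symmetrization and then rounding is due to \cite{BHKNW}. We need the rounding statement in the following form. A short derivation from the Haxell--R\"odl theorem \cite{HR} is given in the Appendix.

\begin{lemma}\label{lem:round}
For every $L\ge3$ and $\varepsilon>0$, every graph $G$ on a sufficiently large number $n$ of vertices satisfies $\rho_L(G)\le\rho_L^*(G)+\varepsilon n^2$.
\end{lemma}

Call a function $w\colon\binom V2\to[0,1]$ \emph{$L$-admissible} if $w(K)\le|K|-1$ for every set $K\subseteq V$ with $2\le|K|\le L$ all of whose pairs have positive weight. Such functions will arise from the dual of the linear program defining $\rho_L^*$. The next lemma bounds their total weight. Its second term shows that the bound can only be approached when almost all weights are close to $0$ or $1$. The proof starts with the argument of Motzkin and Straus \cite{MS}.

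\begin{lemma}\label{lem:weights}
Let $0<\sigma\le1/10$ and $L\ge1+\sigma^{-3}$. If $w$ is $L$-admissible on a set $V$ of $n\ge L$ vertices, then
\[
w(V)+\sigma^2\sum_{e\in\binom V2}w(e)\big(1-w(e)\big)\le\Big(\frac14+3\sigma^3\Big)n^2 .
\]
\end{lemma}

\begin{proof}
Put $\widetilde w=w+\sigma^2w(1-w)$, so that the left-hand side is $\widetilde w(V)$. We have
\begin{equation}\label{eq:tilde}
w\le\widetilde w\le(1+\sigma^2)w\qquad\text{and}\qquad\widetilde w\le w+\sigma^2/4 .
\end{equation}
By averaging, some $L$-set $T\subseteq V$ satisfies $\widetilde w(T)\ge\binom L2\widetilde w(V)/\binom n2$. Let $\lambda$ be the maximum of $\sum_{\{i,j\}\subseteq T}\widetilde w(ij)x_ix_j$ over all probability vectors $x$ on $T$. The uniform vector gives
\[
\lambda\ge\frac{\widetilde w(T)}{L^2}\ge\frac{L-1}{L}\cdot\frac{\widetilde w(V)}{n^2}.
\]
Since $L/(L-1)\le1+\sigma^3$ and $(1+\sigma^3)(1/4+2\sigma^3)\le1/4+3\sigma^3$, it suffices to prove that $\lambda\le1/4+2\sigma^3$. We may assume that $\lambda\ge1/4$.

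Choose a maximizing vector $x$ with the smallest possible support. Label the support $1,\dots,p$ so that $x_1\ge\dots\ge x_p>0$, and put $x_{p+1}=0$. Every pair $ij$ in the support has $w(ij)>0$. Otherwise the objective would be linear, and hence constant, as mass is moved between $i$ and $j$, and the support could be made smaller. Moreover, at a maximum the partial derivatives agree on the support, and their $x$-weighted average is $2\lambda$. In particular,
\begin{equation}\label{eq:lagrange}
\sum_{j=2}^p\widetilde w(1j)x_j=2\lambda .
\end{equation}

Let $s_j=\sum_{i<j}w(ij)$. Admissibility gives $s_2+\dots+s_q=w(\{1,\dots,q\})\le q-1$ for $2\le q\le p$. Summation by parts yields
\[
\sum_{j=2}^px_js_j=\sum_{q=2}^p(x_q-x_{q+1})(s_2+\dots+s_q)\le\sum_{q=2}^p(x_q-x_{q+1})(q-1)=1-x_1 .
\]
Therefore
\begin{equation}\label{eq:lambda0}
\lambda_0:=\sum_{i<j}w(ij)x_ix_j\le x_1\sum_{j=2}^px_js_j\le x_1(1-x_1)\le\frac14 .
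\end{equation}
By \eqref{eq:tilde} we have $1/4\le\lambda\le(1+\sigma^2)x_1(1-x_1)$. It follows that $\lambda\le1/2$ and
\[
(x_1-1/2)^2=1/4-x_1(1-x_1)\le\sigma^2/4,
\]
so $|x_1-1/2|\le\sigma/2$.

Now write $\lambda=\lambda_0+\sigma^2R$, where $R=\sum_{i<j}w(ij)(1-w(ij))x_ix_j$. By \eqref{eq:lagrange}, the pairs that avoid the vertex $1$ contribute to $R$ at most
\[
\sum_{1<i<j}\widetilde w(ij)x_ix_j=\lambda-2\lambda x_1\le\lambda\sigma\le\sigma/2 .
\]
By \eqref{eq:tilde} and \eqref{eq:lagrange}, the pairs that contain it contribute at most
\[
\sum_{j=2}^p\big(1-w(1j)\big)x_j\le(1-x_1)-2\lambda+\sigma^2/4\le\sigma/2+\sigma^2/4\le\sigma .
\]
Hence $R\le2\sigma$, and \eqref{eq:lambda0} gives $\lambda\le1/4+2\sigma^3$.
\end{proof}

\subsection{Stability}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
Choose $0<\sigma\le1/10$ with $82\sigma\le\xi$ and $6\sqrt\sigma\le\xi$. Put $L=1+\lceil\sigma^{-3}\rceil$ and $\varepsilon=\sigma^3/2$. Let $n$ be large, and suppose that $G$ has vertex set $V$ of size $n$ and $\rho_L(G)\ge(1/4-\varepsilon)n^2$. By Lemma~\ref{lem:round}, $\rho_L^*(G)\ge(1/4-\sigma^3)n^2$.

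Linear programming duality provides a function $y\colon E(G)\to\mathbb R$ such that
\begin{equation}\label{eq:dual}
\sum_{e\in E(G)}y(e)=\rho_L^*(G)\qquad\text{and}\qquad y(K)\le|K|-1\ \text{ for every clique $K$ with $|K|\le L$}.
\end{equation}
In particular $y\le1$, but $y$ may take negative values. Let $w=\max\{y,0\}$ on the edges of $G$ and $w=0$ on all other pairs. A set whose pairs all have $w>0$ is a clique of $G$ on which $w=y$, so $w$ is $L$-admissible. Put $N=\sum_{e\in E(G)}\max\{-y(e),0\}$. Then $w(V)=\rho_L^*(G)+N$, and Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:small}
N\le4\sigma^3n^2\qquad\text{and}\qquad\sum_ew(e)\big(1-w(e)\big)\le4\sigma n^2 .
\end{equation}

Let $\Gamma\subseteq G$ be the graph of pairs with $w\ge9/10$. It is triangle-free by \eqref{eq:dual}. Every pair outside $\Gamma$ satisfies $w\le10w(1-w)$, so \eqref{eq:small} implies
\[
e(\Gamma)\ge w(V)-40\sigma n^2\ge(1/4-41\sigma)n^2 .
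\]
We find a large cut of $\Gamma$ as in F\"uredi's proof of stability \cite{Furedi}. Let $V_1$ be the neighborhood of a vertex of maximum degree in $\Gamma$, and let $V_2=V\setminus V_1$. As $V_1$ is independent in $\Gamma$,
\[
2e(\Gamma)-e_\Gamma(V_1,V_2)=\sum_{v\in V_2}d_\Gamma(v)\le|V_1||V_2|\le n^2/4 .
\]
Thus
\[
e_G(V_1,V_2)\ge e_\Gamma(V_1,V_2)\ge(1/4-82\sigma)n^2\ge(1/4-\xi)n^2,
\]
and at most $82\sigma n^2$ pairs between $V_1$ and $V_2$ are missing from $\Gamma$.

It remains to show that one of the two parts spans few edges of $G$. Let $E_i$ be the set of edges of $G[V_i]$ with $y>-1/4$. If $e_1\in E_1$ and $e_2\in E_2$, then one of the four pairs between $e_1$ and $e_2$ is missing from $\Gamma$. Indeed, otherwise $e_1\cup e_2$ would be a clique with $y(e_1\cup e_2)>4\cdot\frac9{10}-\frac12>3$, contrary to \eqref{eq:dual}. Each missing pair accounts for at most $|V_1||V_2|$ choices of $(e_1,e_2)$. Hence
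\[
|E_1||E_2|\le82\sigma n^2\cdot n^2/4\le25\sigma n^4 .
\]
After exchanging $V_1$ and $V_2$ if necessary, $|E_1|\le5\sqrt\sigma\,n^2$. By \eqref{eq:small}, at most $4N\le16\sigma^3n^2\le\sqrt\sigma\,n^2$ edges have $y\le-1/4$. So $e_G(V_1)\le6\sqrt\sigma\,n^2\le\xi n^2$, and $G$ is $\xi$-extremal.
\end{proof}

\section{Proof of Theorem \ref{thm:near} (assuming Theorem \ref{thm:ext})}\label{sec:near}

Throughout this section, $\gamma=10^{-6}$, $\xi=\gamma^2/9$, and $n$ is sufficiently large. For a clique $K$ of $G$, let $G\setminus K$ be the graph obtained by deleting the edges of $K$ and keeping all vertices. To treat the case of equality, we need a core that survives this operation when $|K|=4$.

\begin{lemma}\label{lem:core}
Let $G$ be a $\xi$-extremal graph on $n$ vertices. There are $\beta\in\{2\gamma,10^{-3}\}$, a pair $(A_0,B_0)$ and a partition $(A,B,U,S)$ with the following property. If $G'=G$, or $G'=G\setminus K$ for a clique $K$ with $|K|=4$, then in $G'$ the pair $(A_0,B_0)$ is a $\beta$-core and $(A,B,U,S)$ extends it.
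\end{lemma}

\begin{proof}
Let $V_1\cup V_2$ be a partition witnessing that $G$ is $\xi$-extremal. Since $|V_1||V_2|\ge(1/4-\xi)n^2$, each $|V_i|$ differs from $n/2$ by at most $\gamma n/3$. At most $\xi n^2$ pairs between $V_1$ and $V_2$ are non-edges.

Let $A_0$ consist of the vertices of $V_1$ with at most $\gamma n$ non-neighbors in $V_2$ and at most $\gamma n$ neighbors in $V_1$. Let $B_1$ consist of the vertices of $V_2$ with at most $\gamma n$ non-neighbors in $V_1$. We have discarded at most $3\xi n/\gamma=\gamma n/3$ vertices from each part, so
\[
(1/2-\gamma)n\le|A_0|,|B_1|\le(1/2+\gamma)n .
\]
In passing from $G$ to $G'$, each vertex loses at most three edges. Hence (C2) and (C3) hold in $G'$ for every $B_0\subseteq B_1$ and every $\beta\ge2\gamma$. We now choose $B_0$ and $\beta$, depending only on $G$, so that (C1) and (C4) hold as well.

\step{Case 1.} $e_G(B_1)<110\gamma n^2$.

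Put $\beta=10^{-3}$, and let $B_0$ be the set of vertices of $B_1$ with at most $n/3$ neighbors in $B_1$ in the graph $G$. Then $|B_1\setminus B_0|\le660\gamma n$, which gives (C1). The decomposition of $G'[B_0]$ into single edges satisfies (C4).

\step{Case 2.} $e_G(B_1)\ge110\gamma n^2$.

Put $\beta=2\gamma$ and $B_0=B_1$. Then (C1) holds, and $e_{G'}(B_0)>105\gamma n^2$. We choose edge-disjoint triangles of $G'[B_0]$ one at a time. Let $d(v)$ be the degree of $v$ in $G'[B_0]$, and let $t(v)$ be the number of triangles chosen so far that contain $v$. These triangles and the remaining single edges form a decomposition in which $v$ lies in $d(v)-t(v)$ members. As long as some vertex $v$ has $d(v)-t(v)>(1/2-40\gamma)n$, we select such a vertex and add a triangle through it.

To see that this is possible, note that a selected vertex has $t(v)<41\gamma n$, because $d(v)\le(1/2+\gamma)n$. So each vertex is selected at most $41\gamma n+1$ times. At any stage there are therefore at most $21\gamma n^2$ triangles, and they use at most $63\gamma n^2$ edges. Let $W\subseteq B_0$ be the set of vertices joined to $v$ by an unused edge of $G'$. Then
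\[
|W|=d(v)-2t(v)>(1/2-81\gamma)n .
\]
Thus $|B_0\setminus W|\le82\gamma n$, and at most $42\gamma n^2$ edges of $G'[B_0]$ meet $B_0\setminus W$. Since $63+42=105$, there is an unused edge inside $W$, and it forms the required triangle with $v$. When the process stops, (C4) holds.

\medskip
Finally, we distribute the vertices $x\notin A_0\cup B_0$ according to their degrees in $G$. Put $x$ in $S$ if both $d(x,A_0)$ and $d(x,B_0)$ are at most $(1/2-4\beta)n$. Otherwise one of these degrees exceeds $0.49n$. In that case put $x$ in $A$ if $d(x,A_0)\le n/3$, in $B$ if $d(x,B_0)\le n/3$, and in $U$ if both degrees exceed $n/3$. Put $A_0$ in $A$ and $B_0$ in $B$. Conditions (E1)--(E4) hold in $G$, and they remain true when degrees decrease by at most three.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:near}}]
Take $\beta$ and $(A,B,U,S)$ from Lemma~\ref{lem:core}, and write $s=|S|$. By (C1), $s\le2\beta n$. Rename $A$ and $B$ as $P$ and $Q$ so that $|P|\le|Q|$. For a graph $G'$ as in the lemma, put
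\[
\Phi(G')=e_{G'}(P,Q)+\sum_{u\in U}\max\{d_{G'}(u,P),d_{G'}(u,Q)\}.
\]
Theorem~\ref{thm:ext} gives
\begin{equation}\label{eq:Phi}
\rho_4(G')\le\Phi(G')+(1/2-2\beta)ns .
\end{equation}
We have
\begin{equation}\label{eq:PhiG}
\Phi(G)\le(|P|+|U|)|Q|\le\lfloor(n-s)^2/4\rfloor,
\end{equation}
and
\[
\quarter-\lfloor(n-s)^2/4\rfloor=\sum_{m=n-s+1}^n\lfloor m/2\rfloor\ge\frac{s(n-s)}2\ge(1/2-\beta)ns .
\]
Together these show that $\rho_4(G)\le\quarter-\beta ns$, which proves the upper bound.

Suppose now that $\rho_4(G)=\quarter$. Then $s=0$, and both inequalities in \eqref{eq:PhiG} are equalities. Thus $P$ is complete to $Q$, every $u\in U$ has $\max\{d(u,P),d(u,Q)\}=|Q|$, and
\[
\{|P|+|U|,\,|Q|\}=\{\lfloor n/2\rfloor,\lceil n/2\rceil\}.
\]
If $|P|<|Q|$, it follows that $U$ is complete to $Q$. If $|P|=|Q|$, then $|U|\le1$, and we may exchange $P$ and $Q$ to reach the same conclusion. Hence $Q$ is complete to $P\cup U$.

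\begin{claim}\label{cl:K4}
There is no clique $K$ with $|K|=4$ and $\Phi(G\setminus K)\le\Phi(G)-4$.
\end{claim}

\begin{proof}
Otherwise \eqref{eq:Phi} would give $\rho_4(G)\le3+\rho_4(G\setminus K)\le\Phi(G)-1<\quarter$.
\end{proof}

If $Q$ is independent, then $G\in\cE_n$. So assume that $Q$ contains an edge $qq'$. Then $P$ is independent, since an edge $pp'$ in $P$ would give a clique $\{p,p',q,q'\}$ that contradicts Claim~\ref{cl:K4}. If $U=\varnothing$, this shows that $G\in\cE_n$.

Otherwise, let $u\in U$. By (E3), $u$ has a neighbor $p\in P$. Deleting the edges of the clique $\{u,p,q,q'\}$ lowers $e(P,Q)$ by two, lowers $d(u,Q)=|Q|$ by two, and lowers $d(u,P)$ by one. If $d(u,P)<|Q|$, then $\Phi$ drops by four, contrary to Claim~\ref{cl:K4}. Hence $d(u,P)=|P|=|Q|$, and therefore $U=\{u\}$. Now $P$ is an independent set of size $\lfloor n/2\rfloor$ that is complete to all other vertices, so again $G\in\cE_n$.
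\end{proof}

\section{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

We need two tools. The first is a special case of Kahn's theorem on list edge-coloring. A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\begin{theorem}[Kahn \cite{Kahn96}]\label{thm:kahn}
For every $\eta>0$ there is $D_0$ such that the following holds for all $D\ge D_0$. Let $\mathcal H$ be a linear hypergraph with edges of size at most three and maximum degree at most $D$. If each edge is given a list of at least $(1+\eta)D$ colors, then the edges can be colored from their lists so that intersecting edges receive different colors.
\end{theorem}

The second tool is what allows us to add a single vertex to the core.

\begin{lemma}\label{lem:match}
Let $d>0$. Consider a bipartite graph with parts $P$ and $Q$ in which every vertex has at most $d$ non-neighbors in the opposite part. If $\max\{|P|,|Q|\}\ge2d$, then there is a matching of size $\min\{|P|,|Q|\}$.
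\end{lemma}

\begin{proof}
Assume that $|P|\le|Q|$, and let $T\subseteq P$ be nonempty. If $|T|\le d$, then $|N(T)|\ge|Q|-d\ge|T|$. If $|T|>d$, then every vertex of $Q$ has a neighbor in $T$, so $|N(T)|=|Q|\ge|T|$. The lemma follows from Hall's theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ext}}]
Let $(A_0,B_0)$ be the core. Put $X_A=A\setminus A_0$, $X_B=B\setminus B_0$ and $X=X_A\cup X_B\cup U\cup S$. By (C1),
\[
|X|\le2\beta n\qquad\text{and}\qquad|A_0|,|B_0|\le(1/2+\beta)n .
\]
Call an edge between $A_0$ and $B_0$ a \emph{core edge}. The \emph{net cost} of a clique is its cost minus the number of core edges that it contains. Thus the cost of a clique decomposition of $G$ equals $e(A_0,B_0)$ plus the sum of the net costs of its members.

We choose edge-disjoint cliques in four steps. At any moment, an edge of $G$ is \emph{free} if it lies in none of the cliques chosen so far.

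Every clique chosen in Steps 1 and 2 will meet $X$ and will have at most one vertex in each of $A_0$ and $B_0$. If such a clique contains a core edge at a vertex $v$, then it contains only one, and it also contains an edge from $v$ to $X$. So these steps use at most $|X|$ core edges at any vertex. By (C2), the following holds throughout Steps 1 and 2 and at their end:
\begin{itemize}
\item[$(*)$] each vertex of $A_0$ is joined by free edges to all but at most $3\beta n$ vertices of $B_0$, and each vertex of $B_0$ is joined by free edges to all but at most $3\beta n$ vertices of $A_0$.
\end{itemize}

\step{Step 1.} \emph{Edges inside $X$.}

We go through the edges $xy$ of $G[X]$ and cover each of them by a clique of free edges, as follows. Up to the order of $x$ and $y$, exactly one rule applies.
\begin{itemize}
\item[(a)] If $x\in S$, or if $x\in X_A$ and $y\in X_B$, take $\{x,y\}$.
\item[(b)] If $x\in X_B$ and $y\in X_B\cup U$, take $\{x,y,a\}$ with $a\in A_0$.
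\item[(c)] If $x\in X_A$ and $y\in X_A\cup U$, take $\{x,y,b\}$ with $b\in B_0$.
\item[(d)] If $x,y\in U$, take $\{x,y,a,b\}$ with $a\in A_0$ and $b\in B_0$.
\end{itemize}
In (b) and (d), each of $x$ and $y$ has at least $0.3n$ neighbors in $A_0$, and at most $|X|$ of its edges to $A_0$ have been used. So the number of vertices of $A_0$ joined to both $x$ and $y$ by free edges is at least
\[
2(0.3-2\beta)n-(1/2+\beta)n=(0.1-5\beta)n>3\beta n .
\]
The same bound holds for $B_0$ in (c) and (d). Hence the required vertices exist. In (d), property $(*)$ allows us to choose them so that $ab$ is also a free edge.

The cliques in (a) have net cost $1$, and those in (b), (c) and (d) have net cost $2$.

\step{Step 2.} \emph{Adding the vertices of $X$ one at a time.}

For $x\in X$, let $P_x\subseteq A_0$ and $Q_x\subseteq B_0$ be the sets of vertices joined to $x$ by free edges at the end of Step 1. Put $m_x=\max\{|P_x|,|Q_x|\}$. We treat the vertices $x\in X$ in turn.

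If $m_x\ge6\beta n$, then by $(*)$ and Lemma~\ref{lem:match} there is a matching of $\min\{|P_x|,|Q_x|\}$ free edges between $P_x$ and $Q_x$. We take the triangle $\{x,a,b\}$ for each edge $ab$ of this matching, and we take all remaining free edges at $x$ as single edges. Each of these cliques has net cost $1$, and there are exactly $m_x$ of them.

If $m_x<6\beta n$, we take all free edges at $x$ as single edges, at a net cost of less than $12\beta n$. By (E1)--(E3), this can only happen when $x\in S$.

All edges meeting $X$ are now covered.

\begin{claim}\label{cl:charge}
The total net cost of the cliques chosen in Steps 1 and 2 is at most
\[
e(A,B)-e(A_0,B_0)+\sum_{u\in U}\max\{d(u,A),d(u,B)\}+(1/2-2\beta)n|S| .
\]
\end{claim}

\begin{proof}
Set aside the edges between $X_A$ and $X_B$, whose net cost is $e(X_A,X_B)$. Charge every other edge from (a) to one of its ends in $S$. For a clique from (b), (c) or (d), charge one unit to each of its two vertices in $X$. Charge each clique from Step 2 to its vertex in $X$.

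Let $x\in X_B$, and suppose that $x$ lies in $j$ triangles from (b). By (E2),
\[
|P_x|=d(x,A_0)-j\ge(0.45-2\beta)n>n/3\ge|Q_x| .
\]
So $x$ is charged $j+|P_x|=d(x,A_0)$. In the same way, each $x\in X_A$ is charged $d(x,B_0)$. Together with the edges set aside, these charges add up to
\[
e(X_B,A_0)+e(X_A,B_0)+e(X_A,X_B)=e(A,B)-e(A_0,B_0).
\]

Next let $u\in U$, and put $j_A=d(u,X_A)$, $j_B=d(u,X_B)$ and $j_U=d(u,U)$. Then
\[
|P_u|=d(u,A_0)-j_B-j_U\qquad\text{and}\qquad|Q_u|=d(u,B_0)-j_A-j_U .
\]
Hence $u$ is charged
\[
j_A+j_B+j_U+m_u=\max\{d(u,A_0)+j_A,\ d(u,B_0)+j_B\}=\max\{d(u,A),d(u,B)\}.
\]

Finally, a vertex of $S$ is charged at most $|X|\le2\beta n$ in Step 1. By (E4), it is charged at most $\max\{(1/2-4\beta)n,12\beta n\}=(1/2-4\beta)n$ in Step 2. Adding up all the charges proves the claim.
\end{proof}

It now suffices to decompose the remaining free edges into cliques of net cost zero.

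\step{Step 3.} \emph{Edges inside $A_0$.}

We go through the edges $aa'$ of $G[A_0]$ and cover each of them by a triangle $\{a,a',b\}$ of free edges with $b\in B_0$. Such a triangle has net cost zero. Call a vertex of $B_0$ \emph{busy} once it lies in at least $\beta n$ triangles of this step. We never choose a busy vertex as $b$.

By (C3), $e(A_0)\le\beta n|A_0|/2$, so at most $|A_0|/2\le0.26n$ vertices are busy. By $(*)$ and (C3), each of $a$ and $a'$ is joined by free edges to all but at most $4\beta n$ vertices of $B_0$. Since $0.26n+8\beta n<|B_0|$, a suitable vertex $b$ always exists.

In this step each vertex of $B_0$ loses at most $2(\beta n+1)\le3\beta n$ core edges. So at its end, each vertex of $B_0$ is joined by free edges to all but at most $6\beta n$ vertices of $A_0$.

\step{Step 4.} \emph{Edges inside $B_0$.}

No edge of $G[B_0]$ has been used yet. Regard the decomposition in (C4) as a hypergraph $\mathcal H$ on $B_0$. It is linear, its edges have size two or three, and its maximum degree is at most $D=(1/2-20\beta)n$. Give each $T\in E(\mathcal H)$ the list of all vertices of $A_0$ that are joined by free edges to every vertex of $T$. Each list has size at least
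\[
|A_0|-18\beta n\ge(1/2-19\beta)n\ge(1+\beta)D .
\]
By Theorem~\ref{thm:kahn} with $\eta=\beta$, we can choose a vertex $a_T$ from the list of each $T$ so that $a_T\ne a_{T'}$ whenever $T$ and $T'$ are distinct and intersect. The cliques $T\cup\{a_T\}$ are then edge-disjoint, and they cover all edges of $G[B_0]$. Each has cost $|T|$ and contains $|T|$ core edges, so its net cost is zero.

\medskip
Every edge that is still free is a core edge. We take these as single edges, again with net cost zero. The result is a decomposition of $G$ into cliques with at most four vertices. Its cost is $e(A_0,B_0)$ plus the net cost of Steps 1 and 2, so Claim~\ref{cl:charge} gives the required bound.
\end{proof}

\section{Connections to edge-disjoint triangles}\label{sec:tri}

For $K_4$-free graphs on many vertices, Theorem~\ref{thm:main} gives a new proof of Theorem~\ref{thm:GK} and shows exactly when that theorem is tight. Let $\nu(G)$ be the maximum number of edge-disjoint triangles in $G$.

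\begin{corollary}
Let $n$ be sufficiently large, and let $G$ be a $K_4$-free graph with $n$ vertices and $\quarter+k$ edges, where $k\ge0$. If $G$ is the join of an independent set of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ with a triangle-free graph, then $\nu(G)=k$. Otherwise $\nu(G)\ge k+1$.
\end{corollary}

\begin{proof}
A decomposition of $G$ into $t$ triangles and $e(G)-3t$ single edges has cost $e(G)-t$. As $G$ has no larger cliques, $\rho(G)=e(G)-\nu(G)$. Hence $\nu(G)-k=\quarter-\rho(G)$. The $K_4$-free members of $\cE_n$ are exactly the joins in the statement, so the result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} reduces Conjecture~\ref{conj} to finitely many graphs. In particular, there is an absolute constant $C$ such that $\rho(G)\le\quarter+C$ for every $n$ and every $n$-vertex graph $G$. Our proof needs $n$ to be large both in Lemma~\ref{lem:round} and in Theorem~\ref{thm:kahn}, so the remaining cases seem to require a different argument.

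\begin{problem}
Prove or disprove Conjecture~\ref{conj} for all $n$.
\end{problem}

We have not optimized the constant $L$. Near the extremal graphs, Theorem~\ref{thm:near} shows that $L=4$ is enough. Edges and triangles do not suffice in general, since $\rho_3(K_n)\ge n(n-1)/3$. Also $\rho_4(K_n)\ge n(n-1)/4$, so Theorem~\ref{thm:stab} fails for $L=4$ when $\xi$ is small.

\begin{problem}
Find the least $L$ such that $\rho_L(G)\le\quarter$ for every graph $G$ on a sufficiently large number $n$ of vertices.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHKNW}
J.~Balogh, J.~He, R.~A. Krueger, T.~Nguyen and M.~C. Wigal.
Clique covers and decompositions of cliques of graphs.
arXiv:2412.05522, 2024.

\bibitem{BLPPPV}
A.~Blumenthal, B.~Lidick\'y, Y.~Pehova, F.~Pfender, O.~Pikhurko and J.~Volec.
Sharp bounds for decomposing graphs into edges and triangles.
\emph{Combin. Probab. Comput.}, 30:271--287, 2021.

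\bibitem{Chung}
F.~R.~K. Chung.
On the decomposition of graphs.
\emph{SIAM J. Algebraic Discrete Methods}, 2:1--12, 1981.

\bibitem{EGP}
P.~Erd\H{o}s, A.~W. Goodman and L.~P\'osa.
The representation of a graph by set intersections.
\emph{Canad. J. Math.}, 18:106--112, 1966.

\bibitem{Furedi}
Z.~F\"uredi.
A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity.
\emph{J. Combin. Theory Ser. B}, 115:66--71, 2015.

\bibitem{Gyori}
E.~Gy\H{o}ri.
On the number of edge-disjoint triangles in graphs of given size.
In \emph{Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52, pages 267--276. North-Holland, 1988.

\bibitem{GKe}
E.~Gy\H{o}ri and B.~Keszegh.
On the number of edge-disjoint triangles in $K_4$-free graphs.
\emph{Combinatorica}, 37:1113--1124, 2017.

\bibitem{GKo}
E.~Gy\H{o}ri and A.~V. Kostochka.
On a problem of G.~O.~H. Katona and T.~Tarj\'an.
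\emph{Acta Math. Acad. Sci. Hungar.}, 34:321--327, 1979.

\bibitem{HR}
P.~E. Haxell and V.~R\"odl.
Integer and fractional packings in dense graphs.
\emph{Combinatorica}, 21:13--38, 2001.

\bibitem{Kahn81}
J.~Kahn.
Proof of a conjecture of Katona and Tarj\'an.
\emph{Period. Math. Hungar.}, 12:81--82, 1981.

\bibitem{Kahn96}
J.~Kahn.
Asymptotically good list-colorings.
\emph{J. Combin. Theory Ser. A}, 73:1--59, 1996.

\bibitem{KLMP}
D.~Kr\'al', B.~Lidick\'y, T.~L. Martins and Y.~Pehova.
Decomposing graphs into edges and triangles.
\emph{Combin. Probab. Comput.}, 28:465--472, 2019.

\bibitem{LMR}
X.~Liu, D.~Mubayi and C.~Reiher.
A unified approach to hypergraph stability.
\emph{J. Combin. Theory Ser. B}, 158:36--62, 2023.

\bibitem{MS}
T.~S. Motzkin and E.~G. Straus.
Maxima for graphs and a new proof of a theorem of Tur\'an.
\emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{NWX}
B.~Ning, J.~Wang and Y.~Xue.
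On the chromatic profile for tripartite graphs and beyond.
arXiv:2604.09394, 2026.

\bibitem{OP}
L.~\"Ozkahya and Y.~Person.
Minimum $H$-decompositions of graphs: edge-critical case.
\emph{J. Combin. Theory Ser. B}, 102:715--725, 2012.

\bibitem{PS}
O.~Pikhurko and T.~Sousa.
Minimum $H$-decompositions of graphs.
\emph{J. Combin. Theory Ser. B}, 97:1041--1055, 2007.

\bibitem{Tuza}
Zs.~Tuza.
Unsolved combinatorial problems, Part I.
BRICS Lecture Series LS-01-1, 2001.

\bibitem{Yuster}
R.~Yuster.
Integer and fractional packing of graph families.
\emph{Random Structures Algorithms}, 26:110--118, 2005.

\end{thebibliography}

\appendix
\section{Appendix: Proof of Lemma \ref{lem:round}}

Let $F$ be a graph with at least one edge. Write $\nu_F(G)$ for the maximum number of edge-disjoint copies of $F$ in $G$. Write $\nu_F^*(G)$ for the maximum total weight of a nonnegative weighting of the copies of $F$ in $G$ in which the copies through each edge have total weight at most $1$.

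\begin{theorem}[Haxell and R\"odl \cite{HR}; see also \cite{Yuster}]\label{thm:HR}
For every fixed graph $F$ and every $\eta>0$, every graph $G$ on a sufficiently large number $n$ of vertices satisfies $\nu_F(G)\ge\nu_F^*(G)-\eta n^2$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Let $f$ be an optimal fractional $L$-decomposition of $G$. For $3\le i\le L$, put $m_i=\sum_{|K|=i}f(K)$. Since $\sum_Kf(K)\binom{|K|}2=e(G)$, we have $m_i\le n^2$ and
\[
\rho_L^*(G)=e(G)-\sum_{i=3}^L\binom{i-1}2m_i .
\]
Put $\eta=\varepsilon/(2L^3)$. It suffices to find a family of edge-disjoint cliques with at most $L$ vertices that has at least $m_i-2\eta n^2$ members of order $i$, for each $3\le i\le L$. Indeed, completing such a family with single edges gives a decomposition of cost at most $\rho_L^*(G)+2\eta L^3n^2=\rho_L^*(G)+\varepsilon n^2$.

Let $a_i=\lfloor m_i/(\eta n^2)\rfloor$, so that $a_i\le1/\eta$. If all $a_i$ vanish, the empty family works. Otherwise, let $F$ be the vertex-disjoint union of $a_i$ copies of $K_i$ for $3\le i\le L$. The number of possibilities for $F$ is bounded in terms of $L$ and $\varepsilon$, so the $o(1)$ terms below are uniform in $G$.

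For each component of $F$, choose a clique of $G$ of the same order $i$ independently at random, taking $K$ with probability $f(K)/m_i$. The cliques through a given vertex have total $f$-weight at most $n$, and $m_i\ge\eta n^2$ whenever $a_i\ge1$. So a given vertex lies in a given random clique with probability at most $1/(\eta n)$. Hence, with probability $1-o(1)$, the chosen cliques are vertex-disjoint and form a copy of $F$.

Give each copy of $F$ in $G$ a weight equal to $\eta n^2$ times the probability that it is formed in this way. The copies through an edge $e$ have total weight at most
\[
\eta n^2\sum_{i\colon a_i\ge1}\frac{a_i}{m_i}\sum_{K\supseteq e,\ |K|=i}f(K)\le\sum_{K\supseteq e}f(K)=1 .
\]
Thus $\nu_F^*(G)\ge(1-o(1))\eta n^2$, and Theorem~\ref{thm:HR} gives $(1-o(1))\eta n^2$ edge-disjoint copies of $F$. Their components are edge-disjoint cliques, and for large $n$ at least $(1-o(1))\eta n^2a_i\ge m_i-2\eta n^2$ of them have order $i$.
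\end{proof}

\end{document}
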